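\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\C{\mathbb{C}}
\def\eps{\epsilon}

\begin{document}

\title{Multi-loop Integrand Reduction in Four Dimensions: All Cuts with General Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the four-dimensional unitarity cuts of all Feynman graphs, planar or not and at any loop order, for general masses and external momenta. A topology survives integrand reduction exactly when it has four spanning trees with no edge common to all of them. The branches of its cut correspond one to one to the finitely many on-shell solutions of a canonical contraction of the graph. For $n$ external legs this contraction is trivial or has at most $n-3$ loops, so the number of branches is bounded independently of the loop order. Analogous statements hold in every higher dimension. For up to nine legs the external masses may take any values, including zero.
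\end{abstract}

\section{Introduction}

One-loop amplitudes are routinely assembled from trees by generalized unitarity~\cite{BDDK,BCF} and integrand reduction~\cite{OPP}. At higher loops the reduction becomes polynomial division by the ideal of propagators~\cite{MO,Zhang,MMOP}. Badger, Frellesvig and Zhang~\cite{BFZ} describe a general procedure of this kind. In $4-2\eps$ dimensions the ideal is radical and the cut has one branch~\cite{BFZ,BFZ5}, but the trees are needed in a dimension that grows with the loop order. In four dimensions they give no such guarantee. Whether a cut exists, its dimension and its number of branches must be found for each graph by Gr\"obner bases and primary decomposition.

Much is known at low orders. At two loops, Kleiss, Malamos, Papadopoulos and Verheyen~\cite{KMPV} identified the reducible topologies, and Feng and Huang~\cite{FH} classified the four-dimensional bases and branches. Cuts of dimension one were studied through three loops in refs.~\cite{HZ,HHMZ}, and integrand bases through three loops in ref.~\cite{BHLT}. At all orders, Bargie\l a and Yang~\cite{BY} use the linear relations between propagators in the 't~Hooft--Veltman scheme. These do not include the non-linear relations obeyed by four-dimensional loop momenta. Hollering, Mazzucchelli, Parisi and Sturmfels~\cite{HMPS} give criteria for the dimension and irreducibility of varieties of incident lines. These varieties describe massless cuts in dual coordinates, and so apply to planar graphs.

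The closest results for general masses come from rigidity theory, since in dual coordinates a planar cut is the configuration space of a bar framework. In two dimensions Laman's theorem~\cite{Laman} decides when this space is non-empty, and Lubbes, Makhul, Schicho and Warren~\cite{LMSW} showed that its components are counted by the maximal rigid subgraphs. In three dimensions there are the theorems of Gluck~\cite{Gluck} on triangulated spheres and of Cruickshank, Kitson and Power~\cite{CKP} on spheres with one rigid block. The latter is essentially the planar three-dimensional case of our theorem~\ref{th:exist}. A non-planar Feynman graph has no dual framework.

In this paper we find the existence, dimension and primary decomposition of the cut for every graph in four or more dimensions. We assume general internal masses. Section~\ref{sec:special} treats special kinematics, and shows that the statements fail for massless propagators in every fixed dimension.

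\section{Multi-loop integrand reduction in a fixed dimension}

Let $G$ be a connected oriented graph with vertex set $V$ and $L$ loops. Multiple edges and self-loops are allowed. External momenta enter at a non-empty set $T$ of $n$ \emph{external} vertices, with $n=1$ for a vacuum graph. Let $X=X(G)$ be the vector space of edge momenta $q_e\in\C^d$ that are conserved at each vertex outside $T$. The subspace $X_0$ of momenta conserved at all vertices has dimension $dL$, and $P=X/X_0$ is the space of external momenta $p$.

Two edges are \emph{twins} if $q_e=\pm q_f$ on all of $X$. A \emph{topology} is a graph with no bridges and no twins, that is, a one-particle irreducible graph without doubled propagators. At fixed $p$ its cut ideal is
\begin{equation}
I=\langle D_e : e\in G\rangle,\qquad D_e=q_e^2-m_e^2 .
\end{equation}
The zero locus $\mathcal Z(I)$ is a fibre of the map
\begin{equation}
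\Phi_G:X\to P\times\C^{|G|},\qquad q\mapsto\big(p,(q_e^2)_{e\in G}\big),
\end{equation}
where $|G|$ is the number of edges. The word \emph{general} always means outside a proper algebraic subset.

Integrand reduction writes a numerator as $\Delta+\sum_e a_eD_e$, where $\Delta$ is a combination of monomials that are independent modulo $I$. Their coefficients $\vec c$ are fitted to the values $\vec t$ of $\Delta$ on the cut through a linear system $B\cdot\vec c=\vec t$. To use this in a fixed dimension we must answer two questions:
\begin{enumerate}
\item Which topologies are irreducible, in the sense that $I\neq\langle1\rangle$?
\item What are the branches of $\mathcal Z(I)$, and what is their number $S$?
\end{enumerate}

A subgraph $\gamma$ is a set of edges. We write $L(\gamma)$ for its loop number and $G/\gamma$ for the graph obtained by shrinking each of its components to a vertex. That vertex is external if the component meets $T$. We put
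\begin{equation}
\delta(\gamma)=d\,L(\gamma)-|\gamma|,\qquad\text{so that}\qquad \delta(G/\gamma)=\delta(G)-\delta(\gamma).
\end{equation}

\begin{theorem}\label{th:exist}
Let $d\ge3$ and let $G$ be a topology with general masses and external momenta. The following are equivalent:
\begin{itemize}
\item[(a)] $I\ne\langle1\rangle$;
\item[(b)] $\delta(G/\gamma)\ge0$ for every subgraph $\gamma$;
\item[(c)] $G$ has $d$ spanning trees, not necessarily distinct, with no edge common to all of them.
\end{itemize}
In this case $I$ is radical and $\mathcal Z(I)$ is smooth of pure dimension $dL-|G|$.
\end{theorem}

\begin{theorem}\label{th:branch}
Suppose that these conditions hold and $d\ge4$. There is a smallest subgraph $\gamma_*$ with $\delta(G/\gamma_*)=0$. The cut of the \emph{core} $G_*=G/\gamma_*$ is a finite set of points. If $J_1,\dots,J_S$ are their ideals, generated by linear equations for the momenta of $G_*$, then
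\begin{equation}\label{eq:dec}
I=\bigcap_{s=1}^S\,(I+J_s)
\end{equation}
is the primary decomposition of $I$, and each $I+J_s$ is prime. If the core has no edges, $I$ is prime. Otherwise the core has at most $(n-3)/(d-3)$ loops, $S$ is even, and $S\le2^{3n-11}$.
\end{theorem}

The last sentence of theorem~\ref{th:exist} is just generic smoothness. The work lies in proving that the count (b) is sufficient and that nothing outside the core splits the cut. Since $I$ is radical, the monomials in $\Delta$ are independent functions on the cut, so sample points can be chosen to make $B$ invertible. When $S=1$ general points suffice.

As an example take $d=4$. By eq.~\eqref{eq:count} below, every topology with $n\le3$ has a prime ideal. Every topology with $n=4$ has a non-empty cut, and its core is trivial or a one-loop box. Call a \emph{chain} a maximal set of edges whose momenta agree up to sign on $X_0$. Then, at any loop order, a four-point cut has $S=2$ if some chain has four edges, and $S=1$ otherwise. In particular the double and triple boxes have one branch each, whereas their massless limits have 6 and 14~\cite{BFZ}.

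\subsection{Subgraphs and soft limits}\label{sec:soft}

From now on $d\ge3$. For a non-empty set $U\subseteq V$, let $\partial U$ be the set of edges with exactly one end in $U$, and put $c(U)=|\partial U|+|U\cap T|$. We call $U$ \emph{internal} if it avoids $T$. For a topology let $\delta^*(G)=\max_\gamma\delta(\gamma)$.

\begin{lemma}\label{lem:graph}
(a) In any graph, two edges that are not bridges have proportional momenta if and only if they form $\partial U$ for an internal $U$. They are then twins. In a topology, $c(U)\ge3$ for all $U\neq V$.

(b) The maps $X(G)\to X(G/\gamma)$ and $X_0(G)\to X_0(G/\gamma)$ are onto. Contractions of topologies are topologies.

(c) A topology with at least one edge satisfies
\begin{equation}\label{eq:count}
|G|\le3L-3+n,\qquad \delta(G)\ge(d-3)L+3-n\ge d-n .
\end{equation}
If $n\le3$ then $\delta^*(G)=\delta(G)$. If also $d\ge4$, then $\delta(G/\gamma)>0$ for all $\gamma\ne G$.
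\end{lemma}

\begin{proof}
(a) Every linear relation between the momenta has the form $\sum_e(x_{{\rm head}(e)}-x_{{\rm tail}(e)})q_e=0$, with $x:V\to\C$ vanishing on $T$. If it involves only $e$ and $f$, a non-zero level set $U$ of $x$ is internal and has $\emptyset\neq\partial U\subseteq\{e,f\}$. Equality holds because neither edge is a bridge. The converse is momentum conservation. Thus in a topology $|\partial U|\ge2$ for $U\ne V$, and $|\partial U|\ge3$ for internal $U$.

(b) The momentum entering a component of $\gamma$ can be routed along a spanning tree of it, with any excess sent to an external vertex. By surjectivity, a bridge or a pair of twins of $G/\gamma$ would be one of $G$.

(c) Summing valences gives $2|G|\ge3|V|-n$. Now use $|V|=|G|-L+1$ and $L\ge1$. The last two statements are eq.~\eqref{eq:count} for $G/\gamma$.
\end{proof}

A connected subgraph $\gamma$ of a topology is itself a graph, whose external vertices are those that lie in $T$ or meet an edge outside $\gamma$. We call $\gamma$ \emph{free} if it contains every edge with both ends on it, and every component left after deleting its vertices meets $T$. Any momentum leaving a free subgraph can be routed to $T$ outside it. Hence $X(G)\to X(\gamma)$ is onto, and $\gamma$ has no twins.

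A \emph{three-point insertion} is the subgraph induced on a set $U\ne V$ with $|U|\ge2$ and $c(U)=3$.

\begin{lemma}\label{lem:free}
Let $G$ be a topology.

(a) A three-point insertion is free, and is a topology with at most three external vertices.

(b) If $\delta(\gamma)\ge\delta^*(G)-(d-2)$, every component of $\gamma$ is free.
\end{lemma}

\begin{proof}
(a) If $U$ is split into two parts joined by $j$ edges, then $6\le c(U_1)+c(U_2)=3+2j$. So $j\ge2$, and the insertion is connected and bridgeless. Each component of the complement of $U$ uses at least two edges of $\partial U$, so there is only one. If it were internal, then $|\partial U|=3$ and $U$ would be internal too, which contradicts $T\neq\emptyset$.

(b) Suppose that a component $\gamma_1$ is not free. Let $\beta$ be either an edge outside $\gamma_1$ with both ends on it, or the set of edges meeting an internal component of its complement. In $G/\gamma$ the edges of $\beta\setminus\gamma$ form a non-empty vacuum topology attached at the image of $\gamma_1$. By eq.~\eqref{eq:count}, $\delta(\gamma\cup\beta)\ge\delta(\gamma)+d-1>\delta^*(G)$, which is impossible.
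\end{proof}

We use two degenerations of a topology. In each we split $X=X'\oplus\C^d$ as $q=q'+zk$, where $z$ is a fixed scalar flow and $k\in\C^d$. We then replace a polynomial by its \emph{leading form}, the part of lowest order in $k$. The first degeneration is the dual of Whiteley's vertex splitting~\cite{Whiteley}.

\emph{Soft edge.} Let $e$ be an edge that does not lie in $\partial U$ for any three-point insertion. Let $G^-=G-e$ and $X'=X(G^-)$, and let $z$ be the unit flow round a cycle through $e$, so that $k=q_e$. By lemma~\ref{lem:graph}(a), twins $f,f'$ of $G^-$ that are not bridges satisfy $\{e,f,f'\}=\partial U$ in $G$ for an internal $U$. This $U$ must be a single end of $e$. So there are $r\le2$ such pairs $(f_i,f_i')$. Three mutual twins would give three pairs, so the pairs are disjoint and their momenta are not proportional. With suitable orientations $q_{f_i'}=q_{f_i}\pm k$, and
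\begin{equation}\label{eq:softedge}
q_{f_i'}^2-q_{f_i}^2=\pm2k\cdot q'_{f_i}+O(k^2).
\end{equation}

\emph{Soft leg.} Suppose that $n\ge2$ and that there is no three-point insertion. Let $G'$ be $G$ with one vertex $w$ removed from $T$, and let $X'=X(G')$. Let $z$ be the unit flow along a path from $w$ to another external vertex, so that $k=p_w$. Twins of $G'$ form $\partial U$ with $U\cap T=\{w\}$. Then $c(U)=3$ and so $U=\{w\}$. Hence either $G'$ is a topology, or it has exactly one pair of twins $e,e'$. In the second case we can orient them so that $q_{e'}=q_e+k$, and
\begin{equation}\label{eq:softleg}
q_{e'}^2-q_e^2=2k\cdot q'_e+O(k^2).
\end{equation}

\subsection{Irreducible topologies}

We answer the first question by computing the rank of the differential of $\Phi_G$. Its kernel is
\begin{equation}
M(q)=\{v\in X_0: q_f\cdot v_f=0\text{ for all edges }f\}.
\end{equation}
For an edge $e$ that is not a bridge and for $u\in\C^d$, define
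\begin{align}
\nu(q)&=\dim M(q),\qquad \nu_e(q)=\dim\{v\in M(q):v_e=0\},\nonumber\\
\nu_e^+(q,u)&=\dim\{v\in M(q):u\cdot v_e=0\}.
\end{align}
Each of these is the nullity of a matrix of linear forms. The space $W_e(q)=\{v_e:v\in M(q)\}$ has dimension $\nu-\nu_e$.

For the second question we must also control these functions along hypersurfaces. A polynomial is \emph{external} if it is invariant under translation by $X_0$, so that it depends only on $p$ and, where present, $u$. For a nullity $\kappa$ we write $\kappa\preceq N$ if
\begin{itemize}
\item $\kappa\le N$ at a general point, and
\item at a general point of any irreducible hypersurface $h=0$ we have $\kappa\le N+1$, and $\kappa\le N$ if $h$ is external.
\end{itemize}
For $d=3$ we require only the first condition, and all arguments about hypersurfaces are omitted.

\begin{lemma}\label{lem:limit}
In either soft limit, let $A(q',k)$ be a matrix of linear forms. Suppose that $A(q',\eps k)$, with its rows and columns rescaled by powers of $\eps$, tends to $A^0$ as $\eps\to0$. If $\dim\ker A^0\preceq N$ then $\dim\ker A\preceq N$.
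\end{lemma}

\begin{proof}
A non-zero minor of $A^0$ is the leading form of the same minor of $A$. This gives the bound at a general point. If the nullity of $A$ exceeds $N'\in\{N,N+1\}$ on $h=0$, then $h$ divides all minors of size $a-N'$, where $a$ is the number of columns. These are homogeneous and not all zero, so $h$ is homogeneous. Its leading form is therefore non-constant, and it divides the same minors of $A^0$. In both limits the leading form of an external polynomial is external, and so are its factors. An irreducible factor thus gives a hypersurface of the same kind on which the nullity of $A^0$ exceeds $N'$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\gamma$ be free. If $\nu\preceq N_1$ for $\gamma$ and $\nu\preceq N_2$ for $G/\gamma$, then $\nu\preceq N_1+N_2$ for $G$. For $e\notin\gamma$ the same holds with $\nu_e$ in place of $\nu$ for $G/\gamma$ and $G$.
\end{lemma}

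\begin{proof}
Restriction maps $M(q)$ to the corresponding space for $G/\gamma$, and its kernel is the space for $\gamma$. So the nullity for $G$ is at most the sum of the other two. The maps from $X(G)$ to $X(\gamma)$ and $X(G/\gamma)$ are linear and onto, which gives the bound at a general point.

An irreducible hypersurface $h=0$ either dominates the target of such a map or is the preimage of a hypersurface. Along it each term therefore exceeds its bound by at most one. If the first term does, $h$ is not invariant under $X_0(\gamma)$. If the second does, $h$ is invariant under $X_0(\gamma)$ but not under $X_0(G)$. These cases exclude each other, and neither occurs for external $h$.
\end{proof}

\begin{lemma}\label{lem:plus}
If $\nu\preceq N+1$ and $\nu_e\preceq N$, then $\nu_e^+\preceq N$.
\end{lemma}

\begin{proof}
At fixed $q$ and general $u$ we have $\nu_e^+=\max(\nu-1,\nu_e)$. This settles general points and hypersurfaces whose equation does not involve $u$. On any other hypersurface $h=0$ a general point has general $q$, so $\nu_e^+\le\nu\le N+1$.

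Suppose that equality holds there and that $h$ is external. For general $q$ the space $W_e(q)$ is then non-zero, and it is orthogonal to every $u$ with $h(p,u)=0$. These $u$ span at least a hyperplane, so $W_e(q)$ is a line that depends only on $p$. But $W_e(q)$ is orthogonal to $q_e$. At fixed $p$ this vector ranges over a dense subset of $\C^d$, because $e$ is not a bridge. This is a contradiction.
\end{proof}

The soft limits can produce bridges and twins. For an arbitrary graph we therefore let $|\gamma|$ count each class of twins once, and define
\begin{equation}
\delta^*(G)=\max_\gamma\delta(\gamma),\qquad \delta_j(G,e)=\max_\gamma\big(\delta(\gamma)-j\,[e\in\gamma]\big).
\end{equation}
Here $[e\in\gamma]$ is 1 or 0, and $\gamma$ runs over bridgeless subgraphs, including the empty one. For a topology one may equally use all subgraphs, since deleting a bridge of $\gamma$ raises $\delta$.

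\begin{proposition}\label{prop:rank}
For every graph $G$ and every edge $e$ that is not a bridge,
\begin{equation}
\nu_e\preceq\delta_{d-2}(G,e),\qquad \nu\preceq\delta^*(G),\qquad \nu_e^+\preceq\delta_1(G,e).
\end{equation}
\end{proposition}

\begin{proof}
For each graph the third bound follows from the first two by lemma~\ref{lem:plus}, since $\delta^*\le\delta_1+1$ and $\delta_{d-2}\le\delta_1$. Contracting a bridge or a twin other than $e$ changes neither side of the first two bounds, and does not increase $n$. By lemma~\ref{lem:graph}(b) we may therefore assume that $G$ is a topology. We use induction on $L$, the case $L=0$ being trivial.

\emph{The bound on $\nu_e$.} Put $N=\delta_{d-2}(G,e)$, so that $N\ge0$ and $N\ge\delta^*(G)-(d-2)$. Suppose first that some non-empty free bridgeless $\gamma$ avoids $e$ and has $\delta^*(\gamma)=\delta(\gamma)$. Both $\gamma$ and $G/\gamma$ have fewer loops than $G$, and lemma~\ref{lem:glue} gives
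\begin{equation}
\nu_e\preceq\delta(\gamma)+\delta_{d-2}(G/\gamma,e)\le N .
\end{equation}
The last inequality follows by adjoining $\gamma$ to each subgraph of $G/\gamma$.

Now suppose that there is no such $\gamma$. Then
\begin{equation}\label{eq:slack}
\delta(\gamma)\le N-1\quad\text{for every non-empty bridgeless $\gamma$ avoiding $e$.}
\end{equation}
Indeed, if $\delta(\gamma)=N$, each component of $\gamma$ would maximise $\delta$ among its own subgraphs, and would be free by lemma~\ref{lem:free}(b). By lemmas~\ref{lem:free}(a) and \ref{lem:graph}(c) no three-point insertion avoids $e$, so we can take the soft limit of $e$.

The matrix of $\nu_e$ acts on $X_0(G^-)$. If $r\ge1$, we replace its row $f_1'$ by the difference of the rows $f_1'$ and $f_1$, which is $\pm k\cdot v_{f_1}$. The limit is the matrix of $\nu^+_{f_1}$ for $G^-$, with $u=k$. In passing from $G$ to $G^-$, the value of $\delta(\gamma)$ rises by the number of pairs in $\gamma$. The first pair is cancelled by the term $[f_1\in\gamma]$, and the second is absorbed by eq.~\eqref{eq:slack}. Hence $\delta_1(G^-,f_1)\le N$. If $r=0$, the limit is the matrix of $\nu$ for $G^-$, and $\delta^*(G^-)\le N$. In both cases induction and lemma~\ref{lem:limit} give $\nu_e\preceq N$.

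\emph{The bound on $\nu$.} At fixed $L$ we use induction on $n$. If there is a three-point insertion $\gamma$, lemma~\ref{lem:glue} gives $\nu\preceq\delta(\gamma)+\delta^*(G/\gamma)\le\delta^*(G)$. So assume that there is none.

If $n\ge2$ we make a leg soft. When $G'$ is a topology, the limit is the matrix of $\nu$ for $G'$, and $\delta^*(G')=\delta^*(G)$. Otherwise eq.~\eqref{eq:softleg} shows that it is the matrix of $\nu_e^+$ for $G'$. In passing to $G'$ the value of $\delta(\gamma)$ rises by $[e\in\gamma]$, so $\delta_1(G',e)=\delta^*(G)$. All three bounds are known for $G'$, and lemma~\ref{lem:limit} applies.

If $n=1$ we make any edge soft. Every edge cut of $G$ has at least three edges, so $G^-$ is bridgeless. After taking the differences in eq.~\eqref{eq:softedge}, the leading forms are
\begin{equation}\label{eq:vac}
(q'_f)^2\ \text{ for each class of twins in }G^-,\qquad k^2,\qquad k\cdot q'_{f_i}\quad(1\le i\le r).
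\end{equation}
Their Jacobian is block triangular. The block for $k$ has rows $2k$ and $q'_{f_i}$, which are independent outside a set of codimension $d-r\ge d-2$. Using lemma~\ref{lem:limit}, induction and lemma~\ref{lem:graph}(c),
\begin{equation}
\nu\preceq\delta(G^-)+d-1-r=d(L-1)-(|G|-1-r)+d-1-r=\delta(G).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:exist}]
By the Nullstellensatz, (a) says that $\Phi_G$ is dominant. This means that $\nu=\delta(G)$ at a general point, and $\nu\ge\delta(G)$ always holds. Condition (b) says that $\delta^*(G)=\delta(G)$, so it implies (a) by proposition~\ref{prop:rank}. Conversely, at fixed $p$ the propagators outside $\gamma$ depend on only $dL(G/\gamma)$ variables, so (a) implies (b).

Edmonds' theorem~\cite{Edmonds} states that a matroid is covered by $d$ bases if and only if $|F|\le d\,{\rm rank}(F)$ for all subsets $F$. In the cographic matroid of $G$ the bases are the complements of spanning trees, and the complement of $\gamma$ has rank $L(G/\gamma)$. Hence (b) and (c) are equivalent. Finally, a general scheme-theoretic fibre of a dominant map of smooth complex varieties is smooth of the expected dimension.
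\end{proof}

\subsection{On-shell solutions}

Irreducibility of a fibre in a soft limit does not by itself imply irreducibility before the limit, because branches may escape to infinity. We therefore prove a stronger property. Call a list $F$ of homogeneous polynomials on $X$ \emph{good} if
\begin{itemize}
\item[(G1)] their differentials are independent outside a set of codimension at least two, and
\item[(G2)] the general fibre of $F$ is irreducible.
\end{itemize}
Condition (G2) is equivalent to the field $\C(F)$ being algebraically closed in $\C(X)$. In particular it is preserved by composition of dominant maps. The next proof uses subduction, as in the theory of subalgebra bases~\cite{RS}.

\begin{lemma}\label{lem:lift}
If the list $F^0$ of leading forms of $F$ is good, then $F$ is good.
\end{lemma}

\begin{proof}
The maximal Jacobian minors of $F^0$ have no common factor. The non-zero ones are leading forms of the homogeneous minors of $F$, so (G1) holds for $F$.

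We claim that a polynomial $\psi$ algebraic over $\C(F^0)$ lies in $\C[F^0]$. By (G2), $\psi=a(F^0)/b(F^0)$ with $a,b$ coprime. If $b$ were non-constant, $F^0$ would map the hypersurface $b(F^0)=0$ into the set $a=b=0$, of codimension at least two. This is impossible, since $F^0$ is a submersion at a general point of the hypersurface.

Now let $\phi\neq0$ be a polynomial satisfying a non-trivial relation $\sum_ja_j(F)\phi^j=0$. The $F^0_i$ are algebraically independent, so the leading form of a non-zero $a_j(F)$ is a non-zero polynomial in $F^0$. The lowest order of the relation shows that the leading form of $\phi$ is algebraic over $\C(F^0)$. It therefore equals $b(F^0)$ for a polynomial $b$. Each $F_i^0$ is homogeneous both in $k$ and overall, so $\phi-b(F)$ has higher order in $k$ than $\phi$ and no higher total degree. Repeating this finitely often gives $\phi\in\C[F]$.

Finally, let $\phi$ be a rational function algebraic over $\C(F)$. Some non-zero multiple $a(F)\phi$ is integral over $\C[F]$, hence is a polynomial. So $\phi\in\C(F)$, which is (G2).
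\end{proof}

We also need a factorisation of $\Phi_G$. For a subgraph $\gamma$, the space $\bar X=X/X_0(\gamma)$ records $p$ and the momenta outside $\gamma$. Then $\Phi_G$ is the composition
\begin{equation}\label{eq:factor}
X\xrightarrow{\ \Psi\ }\bar X\times\C^{|\gamma|}\xrightarrow{\ \bar\Phi\times{\rm id}\ }P\times\C^{|G|},
\end{equation}
where $\Psi$ evaluates $q_e^2$ for $e\in\gamma$. The fibres of $\bar\Phi$ are the cuts of $G/\gamma$. The fibres of $\Psi$ are products of cuts of the components $\gamma_i$ of $\gamma$. If $\gamma_i$ is free, a general point of $\bar X$ gives it general external momenta. Hence, if all $\gamma_i$ are free and all $\Phi_{\gamma_i}$ are good, the general fibre of $\Psi$ is non-empty and irreducible.

\begin{proposition}\label{prop:good}
Let $d\ge4$ and let $G$ be a topology with $\delta(G/\gamma)>0$ for all $\gamma\ne G$. Then $\Phi_G$ is good.
\end{proposition}

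\begin{proof}
We use induction on $L$ and then on $n$. The case $L=0$ is trivial.

Suppose that $G$ has a three-point insertion $\gamma$. Both $\gamma$ and $G/\gamma$ satisfy the hypothesis, the first by lemma~\ref{lem:graph}(c). Outside codimension two we then have $\nu\le\delta(\gamma)+\delta(G/\gamma)=\delta(G)$, which is (G1). Eq.~\eqref{eq:factor} gives (G2). We may now assume that there is no insertion, and by lemma~\ref{lem:lift} it suffices to treat the leading forms in a soft limit.

If $n=1$ these are the forms in eq.~\eqref{eq:vac}. The $(q'_f)^2$ are good on $X'$, by induction applied to $G^-$ with its twins contracted. The remaining block of the Jacobian has full rank outside codimension $d-r\ge2$, which gives (G1). At general $q'$, fixing general values of $k\cdot q'_{f_i}$ and $k^2$ defines a non-degenerate quadric in an affine space of dimension $d-r\ge2$. It is irreducible, and (G2) follows by composition.

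If $n\ge2$ we make a leg soft. When $G'$ is a topology the leading forms are $(\Phi_{G'},k)$, which are good by induction. Otherwise they are
\begin{equation}\label{eq:leg}
\big(\Phi_{G'},\ k,\ 2k\cdot q'_e\big),
\end{equation}
with the twins $e,e'$ counted once. Recall that passing to $G'$ raises $\delta(\gamma)$ by $[e\in\gamma]$ for bridgeless $\gamma$. The topology $G'/e'$, whose momentum space is again $X'$, therefore satisfies the hypothesis. So $\Phi_{G'}$ is good.

Subgraphs avoiding $e$ have $\delta(\gamma)\le\delta(G)-1=\delta(G')-2$. Since $d\ge4$, proposition~\ref{prop:rank} gives $\nu_e\preceq\delta(G')-2$ for $G'$. On the other hand $\nu\ge\delta(G')$ everywhere. It follows that $\dim W_e(q')\ge2$ for general $q'$, and $\dim W_e(q')\ge1$ outside codimension two.

Away from the critical points of $\Phi_{G'}$, the differentials in eq.~\eqref{eq:leg} are dependent only if $k$ is orthogonal to $W_e(q')$. By the two bounds on $\dim W_e$, this locus has codimension at least two. This proves (G1).

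A general fibre $Z'$ of $\Phi_{G'}$ is irreducible, and its image under $q'_e:Z'\to\C^d$ has dimension $\dim W_e\ge2$. Bertini's theorem~\cite[Th\'eor\`eme 6.3]{Jouanolou} states that for such a map the preimage of a general affine hyperplane is irreducible. These preimages are the general fibres of eq.~\eqref{eq:leg}, which proves (G2).
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:branch}]
Since $L(\gamma\cup\gamma')+L(\gamma\cap\gamma')\ge L(\gamma)+L(\gamma')$, the subgraphs attaining the maximum $\delta^*(G)=\delta(G)$ are closed under intersection. The smallest one, $\gamma_*$, is bridgeless. Its components are free by lemma~\ref{lem:free}(b), and by minimality they satisfy the hypothesis of proposition~\ref{prop:good}. So in eq.~\eqref{eq:factor} with $\gamma=\gamma_*$, the fibres of $\Psi$ are non-empty and irreducible outside a proper closed set.

By theorem~\ref{th:exist} for $G_*$, the second map in eq.~\eqref{eq:factor} is dominant, and its source and target have equal dimension. Its general fibre thus consists of $S$ reduced points, all outside that closed set. The smooth scheme defined by $I$ is the disjoint union of the $S$ fibres of $\Psi$ over these points. This proves eq.~\eqref{eq:dec} and that each $I+J_s$ is prime. If the core has no edges then $S=1$.

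Otherwise let the core have $L_*$ loops. Eq.~\eqref{eq:count} gives $0=\delta(G_*)\ge(d-3)L_*+3-n$. If all but one of its external vertices are made internal, its chains become the classes of twins. By eq.~\eqref{eq:count} there are at most $3L_*-2$ of them. Propagators in one chain differ by linear terms, so B\'ezout's theorem gives $S\le2^{3L_*-2}\le2^{3n-11}$.

For the parity, choose the Euclidean metric and general real data. At fixed $p$, the real loop momenta of $G_*$ map properly to the real values of the $q_e^2$. This map misses all negative values, so its degree modulo two vanishes and the number of real solutions is even. The other solutions come in conjugate pairs.
\end{proof}

Both answers can be found without Gr\"obner bases for $G$. Edmonds' algorithm~\cite{Edmonds} tests condition (c) in polynomial time. It also finds the core, since an edge belongs to it exactly when subdividing that edge by a new external vertex violates (b). Only the zero-dimensional cut of the core remains to be solved.

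The conditions on $d$ are sharp. The six propagators of the tetrahedral vacuum graph fix the Gram matrix of three vectors. For $d=2$ the cut is empty, although the graph has two disjoint spanning trees. For $d=3$ the core is trivial, but the cut is a copy of $O(3,\C)$ and has two components.

\subsection{Special kinematics and $D$-dimensional cuts}\label{sec:special}

We first put the external legs on shell. The proof uses the averaging of two configurations, a standard device in rigidity theory~\cite{CW}, and the fibre product test for irreducibility used in ref.~\cite{LMSW}.

\begin{proposition}
Let $d=4$ and $3\le n\le9$, and prescribe arbitrary values of $p_1^2,\dots,p_n^2$. On a non-empty Zariski open set of such external momenta, theorems~\ref{th:exist} and \ref{th:branch} hold for general internal masses, except possibly for the parity of $S$.
\end{proposition}

\begin{proof}
Fix a general $p$. Replacing $p$ by $gp$ with $g\in GL_4$ is the same as replacing the metric by $b(x,y)=gx\cdot gy$. We know the results for general $b$, and we extend them to every non-degenerate $b$, working at fixed $p$.

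The substitution $v=b^{-1}\tilde v$ makes the equations $b(q_e,v_e)=0$ independent of $b$. So the ranks of the differentials of $\Phi_G$, $\Psi$ and $\bar\Phi$ do not depend on $b$, and theorem~\ref{th:exist} persists. Two points $q\pm v$ lie in one fibre of $\Psi$ exactly when $v\in X_0(\gamma_*)$ and all $b(q_e,v_e)=0$. In the variables $(q,\tilde v)$ such pairs form a variety $Y$ that is independent of $b$. The general fibre of $\Psi$ is irreducible if and only if the map $(q,\tilde v)\mapsto q+b^{-1}\tilde v$ is dominant on just one component of $Y$. Dominance on a given component is an open condition on $b$. Two such components for one $b$ would thus give two for general $b$, which is false. The proof of eq.~\eqref{eq:dec} and of the bounds now applies unchanged.

The results therefore hold on a $GL_4$-invariant open set, and it remains to find a non-degenerate $b$ with the prescribed $b(p_i,p_i)$. In $\mathbb P^3$ the $p_i$ are three collinear points, four general coplanar points, or five to nine general points. In each case they impose independent conditions on quadrics and lie on a smooth quadric $b_0$. Take any form with the prescribed values and add a general multiple of $b_0$.
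\end{proof}

With four extra dimensions the external momenta can be arbitrary. Let them be any vectors in $\C^4$ with zero sum, let the loop momenta lie in $\C^D$ with $D\ge8$, and write $q_e=\bar q_e+y_e$ with $y_e\in\C^{D-4}$. Start from arbitrary masses and add one general constant to the $m_e^2$ of each chain. The differences of propagators along chains are linear in $\bar q$ and define an affine space $\Lambda$, independent of $D$. If $\Lambda$ is empty then $I=\langle1\rangle$.

Otherwise $I$ is prime at every loop order. Indeed, choose one edge $e$ in each chain. The map $y\mapsto(y_e^2)$ is good by proposition~\ref{prop:good} for the underlying vacuum topology. The map $(\bar q,y)\mapsto(\bar q_e^2+y_e^2)$ is the product of this map with the identity of $\Lambda$, followed by a trivial fibration with fibre $\Lambda$. Its general fibre is thus smooth and irreducible. Such a cut still does not detect numerator terms proportional to Gram determinants of more than $D-4$ of the $y_e$.

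The assumption on the internal masses cannot be dropped in any fixed dimension $d$. Take a ring of $N$ bubbles with all masses equal, possibly zero, and let $\pm p$ enter at the two ends of one bubble. The expected dimension of the cut is $(d-2)N+d$, and it is attained where the momentum flowing round the ring is general. Where the other $N-1$ bubbles carry no total momentum, each of them imposes only one condition. That locus has dimension $(d-2)+(N-1)(d-1)$, which is larger once $N>d+1$. This is the dual form of the extra components from colliding lines in ref.~\cite{HMPS}.

\section{Outlook}

For general masses, the irreducible topologies of four-dimensional integrand reduction are fixed by a count of edges and loops. Their primary decomposition reduces to a finite system of equations with at most $n-3$ loops, however many loops the original graph has.

Several questions remain. We have bounded the number of solutions of a core but have no closed formula for it. The restriction to nine on-shell legs comes from the method of proof, and we do not know whether it is needed. Cuts with massless or equal-mass propagators, as in QCD, are special fibres of $\Phi_G$ and are not classified here. Describing how the branches of eq.~\eqref{eq:dec} break up in those fibres, and which new components appear, would extend the results of ref.~\cite{HMPS} to non-planar graphs.

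\end{document}
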